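\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\def\Qset{\mathbf{Q}}
\def\Fset{\mathbf{F}}
\def\Zset{\mathbf{Z}}
\def\Cset{\mathbf{C}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\fq{\mathfrak{q}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}

\def\pf{{\it Proof. }}
\def\rmk{{\it Remark. }}

\title{Fermat-type equations $x^5+y^5=dz^p$ and Hilbert irreducibility in isogeny classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The modular method discards a newform by finding a prime at which its coefficient is not the trace of Frobenius of any Frey curve. For the equations $x^5+y^5=dz^p$, we prove that such primes have either lower density at least $1/8$ or density zero for each newform without complex multiplication, and we determine the forms of the second kind. They include the two forms which resisted Billerey and Dieulefait for $d=3$. The proof rests on a Hilbert irreducibility theorem inside the isogeny class of any elliptic curve without complex multiplication over a number field. It also applies to Frey curves of signature $(r,r,p)$.
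\end{abstract}

\section{Introduction}

Fix an integer $d\ge1$ and a prime $p\ge 7$ not dividing $d$. To a solution $(a,b,c)$ of $x^5+y^5=dz^p$ with $\gcd(a,b)=1$ and $c\neq0$, Billerey \cite{Bil07} attaches the elliptic curve
\begin{equation}\label{eq:Frey}\tag{$\star$}
E(a,b):\ y^2=x^3-5(a^2+b^2)x^2+5\,\frac{a^5+b^5}{a+b}\,x .
\end{equation}
Its mod $p$ representation arises from a newform $f$ of weight $2$ and trivial character, taken from a finite list which depends only on $d$. For a prime $q\neq2,5$, put
\begin{equation*}
L_q=\left\{a_q(E(a,b)) : (a,b)\in\Fset_q^2,\ a^5+b^5\neq0\right\}.
\end{equation*}
We say that $q$ \emph{eliminates} $f$ if $q$ does not divide the level of $f$ and $a_q(f)\notin L_q$. One such prime rules out $f$ for all large $p$. This is the method of Billerey and Dieulefait \cite{BD}.

The method cannot eliminate the newform of a curve $E(a_0,b_0)$, a situation which is called a modular obstruction in \cite{BD}. But there is a second difficulty. For $d=3$ there is no modular obstruction, and yet two forms of level $1200$ are eliminated by no prime below $5000$ \cite[\S4]{BD}. One would like to know which newforms are beyond the reach of the method, and why. We answer this question up to a set of primes of density zero. Throughout, densities are natural densities and CM means complex multiplication over $\overline\Qset$.

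\begin{thm}\label{thm:main}
Let $f$ be a newform of weight $2$ and trivial character, without CM.
\begin{enumerate}
\item If $f$ is attached to an elliptic curve over $\Qset$ whose points of order $2$ are all defined over $\Qset(\sqrt5)$, then the primes which eliminate $f$ have density $0$.
\item Otherwise, they have lower density at least $1/8$.
\end{enumerate}
\end{thm}

The substance is in the first assertion. If (\ref{eq:Frey}) were the universal curve over a modular curve, then $L_q$ would be described by Deuring's theory, as in \cite{AT,Ka09}. Instead, its base is a ramified double cover of a modular curve. We have to show that, for almost all $q$, one prescribed isogeny class over $\Fset_q$ contains a point which lifts to this cover. Such a class has only about $\sqrt q$ elements, which is too few for Weil's bound to apply directly.

We therefore work in characteristic zero and prove a form of Hilbert's irreducibility theorem inside an isogeny class (Theorem~\ref{thm:HIT}). It leads to a local-global principle for traces of Frobenius in a large class of families, over any number field (Theorem~\ref{thm:family}). The closest results known to us are the irreducibility theorems of Zannier \cite{Za} and of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite{CDJLZ}, where a subgroup of an algebraic group plays the role of the isogeny class. Our proof is different and starts from the method of Charles \cite{Ch}.

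Much has been learned about the equation itself since \cite{BD}. The case $d=3$ was solved in \cite{BCDF} by using further Frey curves, and Freitas \cite{Fr26} has treated signature $(r,r,p)$ for each prime $r\ge11$, infinitely many $d$ and large $p$. A formal proof of Beal's conjecture, which covers $d=1$, was released by OpenAI in December 2026 (see \cite[\S1.3]{Chi}). The same repository is cited in \cite{Bro} for an effective form of the $abc$ conjecture, which would bound $p$ for every $d$ when $|c|>1$. We have not examined these formal proofs and do not use them. None of these results describes the sets $L_q$. Conversely, we solve no new case of the equation: our theorems concern the reach of the method. What they leave open is stated in \S\ref{s:limits}.

\section{Description of the method}\label{s:method}

Fix an integer $N\ge3$, a primitive $N$th root of unity $\zeta$ and a number field $M$ containing $\zeta$. Let $Y(N)$ be the affine curve over $\Zset[\zeta,1/N]$ which classifies elliptic curves $A$ with a basis of $A[N]$ of Weil pairing $\zeta$. Let $P\in Y(N)(M)$, with underlying curve $A$, and let $C\subset A(\overline M)$ be cyclic of order $n\equiv1\pmod N$. The curve $A/C$, with the image of the basis, is a point $P_C$ of $Y(N)$. It is rational over the field of definition $M(C)$ of $C$.

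Suppose that $A$ has no CM. We shall use the following facts freely.
\begin{itemize}
\item The image of Galois in $\GL_2(\widehat\Zset)$ is open \cite{Se72}. So there is a finite set of primes $S(A,M)$ such that $\Gal(M(A[n])/M)=\GL_2(\Zset/n\Zset)$ for all $n$ prime to $S(A,M)$. For such $n$, the cyclic subgroups of order $n$ are all conjugate.
\item The primes of ordinary reduction of $A$ have density $1$ \cite{Se81}.
\item For every elliptic curve $B$, the group $\Hom(A,B)$ has rank at most $1$. Hence $P_C$ avoids any given finite set, provided that $n>1$ is prime to a suitable integer.
\end{itemize}

Let $Z\to Y(N)$ be a geometrically connected Galois cover with group $G$, defined over $M$ together with its automorphisms. Assume that its branch points $Q_1,\dots,Q_r$ in $Y(N)$ are $M$-rational; cusps are not counted. If $P$ is not a branch point, the fibre above $P$ defines a homomorphism $\Gal(\overline M/M)\to G$, up to conjugacy. We denote its image by $H(P,M)$.

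\begin{thm}\label{thm:HIT}
Let $P\in Y(N)(M)$ be a point without CM and let $S$ be a finite set of primes. There is an integer $n\equiv1\pmod N$, prime to $S$ and with exactly $2r+1$ distinct prime factors, with the following property. For every cyclic subgroup $C$ of order $n$, the point $P_C$ is not a branch point, and $H(P_C,M(C))$ contains an inertia group above each of $Q_1,\dots,Q_r$.

In particular, if $G$ is nilpotent and is generated by the inertia groups above the $Q_i$, then the fibre above $P_C$ is irreducible over $M(C)$.
\end{thm}

The proof has three steps. We first find an isogenous point which meets a given branch point modulo some large prime $v$. We have no control of the multiplicity of this intersection, so it need not produce any ramification. We then make the multiplicity equal to $1$ by an isogeny of $v$-power degree. Finally, we arrange that these isogenies preserve the conjugacy classes already obtained.

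\subsection{Meeting a branch point}

The next two statements adapt the argument of Charles \cite{Ch} to isogenies of prime degree which respect a level structure.

\begin{lem}\label{lem:local}
Let $A$ and $B$ be elliptic curves over $M$, with $A$ without CM. Let $w$ be a place of $\overline M$, and put $\lambda(C)=\log^+|j(A/C)-j(B)|_w^{-1}\in[0,\infty]$. For all primes $\ell$ outside a set of density zero,
\begin{equation*}
\sum_{\#C=\ell}\lambda(C)\ll\ell\log\log\ell .
\end{equation*}
\end{lem}
\pf We shall construct a lattice $\Lambda$ of rank at most $4$ with an integral quadratic form $\deg$. To each $C$ of prime order $\ell$ with $\lambda(C)$ large, we shall attach, injectively, an element $\gamma_C\in\Lambda$ of degree $\ell$. For a suitable constant $D$ and $L\to\infty$, the following will hold.
\begin{enumerate}
\item[(a)] There are $O(L^2/(\log L)^4)$ subgroups $C$ of prime order $\le2L$ such that $\lambda(C)>D\log\log L$.
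\item[(b)] The $\gamma_C$ with $\#C\le2L$ and $\lambda(C)>D\log L$ generate a lattice $\Gamma_L$ of rank at most $2$. Along the values of $L$ for which the rank is $2$, the form $\deg$ is positive definite on $\Gamma_L$, with discriminant $-\Delta_L\to-\infty$.
\end{enumerate}

Let us first deduce the lemma. The lattice $\Gamma_L$ represents $o(L/\log L)$ primes up to $2L$. Indeed, if its rank is at most $1$ or the form is imprimitive, it represents at most one prime. If $\Delta_L\ge(\log L)^3$, we use that it has $O(\sqrt L+L/\sqrt{\Delta_L})$ vectors of degree $\le2L$. In the remaining case we use the Brun--Titchmarsh inequality for binary forms \cite{Zam}: a primitive positive definite form of discriminant $-\Delta$ represents $O(x/(h(-\Delta)\log x))$ primes up to $x$, once $x$ exceeds a fixed power of $\Delta$. This suffices, since the class number $h(-\Delta_L)$ tends to infinity.

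Let $n_\ell$ be the number of $C$ of order $\ell$ with $\lambda(C)>D\log\log L$. By (a), we have $n_\ell\le L/\log L$ for all but $O(L/(\log L)^3)$ primes $\ell\in(L,2L]$. If moreover $\ell$ is not represented by $\Gamma_L$, the sum in the lemma is at most
\begin{equation*}
(\ell+1)D\log\log L+n_\ell D\log L\ll\ell\log\log\ell .
\end{equation*}
It remains to prove (a) and (b).

\smallskip
\emph{Case where $w$ is archimedean.} Write $A=\Cset/\Lambda_A$ and $B=\Cset/\Lambda_B$. Let $\Lambda=\Hom_\Zset(\Lambda_A,\Lambda_B)$, with the determinant as quadratic form. An element $\gamma$ is a map $z\mapsto\gamma^+z+\gamma^-\bar z$, and $\deg\gamma$ is a fixed positive multiple of $|\gamma^+|^2-|\gamma^-|^2$.

Suppose that $\lambda(C)>R$, with $R$ large. The function $j$ has ramification index at most $3$, so $A/C$ and $B$ have period ratios at distance $O(e^{-R/3})$. Compose $A\to A/C$ with the real-linear map which matches the corresponding bases. We get $\gamma_C\in\Lambda$, of degree $\ell$ and with kernel $C$ on $A$. For $\ell\le 2L$, it satisfies
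\begin{equation*}
|\gamma_C^+|\ll\sqrt L,\qquad|\gamma_C^-|\ll e^{-R/3}\sqrt L .
\end{equation*}
Take $D=12$. Counting lattice points in this region gives (a).

In (b) we have $|\gamma_C^-|\ll L^{-7/2}$. The exterior product of three such vectors has norm $O(L^{-5/2})$, hence is zero. If two of them are independent, any unit vector in their real span is a combination of them with coefficients $O(\sqrt L)$. So this span tends to the plane $\gamma^-=0$, on which $\deg$ is positive definite. If $\Delta_L$ were bounded along a subsequence, only finitely many lattices $\Gamma_L$ would occur along it, and one of them would lie in that plane. Then $\Hom(A,B)$ would have rank $2$, which is impossible.

\smallskip
\emph{Case where $w$ is finite, of residue characteristic $v$.} If $j(A)$ is not integral, then $|j(A/C)|_w=|j(A)|_w^{\ell^{\pm1}}$; otherwise $j(A/C)$ is integral. Hence $\lambda(C)=0$ for large $\ell$, unless $j(A)$ and $j(B)$ are both integral. In that case, choose a complete discrete valuation ring $\cO$ above $w$, with uniformizer $\varpi$ and residue field $\overline\Fset_v$, over which $A$ and $B$ have good reduction. We discard the prime $\ell=v$, so that every $C$ is defined over $\cO$. Let $\Lambda_k$ be the group of homomorphisms from $A$ to $B$ over $\cO/\varpi^k$. These groups form a decreasing sequence of sublattices of $\Lambda=\Lambda_1$, with intersection $\Hom_\cO(A,B)$.

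Fix $m\ge3$ prime to $v$. On $Y(m)_\cO$, the divisor of $j-j(B)$ is a sum of sections, given by the level structures on $B$. So there is $c>0$ such that $\lambda(C)>R$ implies $A/C\simeq B$ over $\cO/\varpi^k$ for some $k\ge cR$. This defines $\gamma_C\in\Lambda_k$, whose kernel determines $C$.

For $\gamma_1,\gamma_2,\gamma_3\in\Lambda_k$, let $\delta$ be the commutator of the endomorphisms $\widehat\gamma_1\gamma_2$ and $\widehat\gamma_1\gamma_3$. It acts as zero on the Lie algebra of $A$ over $\cO/\varpi^k$. It has trace zero, so $\delta^2=-\deg\delta$. Therefore
\begin{equation}\label{eq:comm}
\varpi^k\ \text{ divides }\ \deg\delta .
\end{equation}
Suppose that $\Lambda_k$ has rank $4$, and let $I_k$ be its index in $\Lambda$. Fix three elements of $\Lambda$ with $\delta\ne0$, and apply (\ref{eq:comm}) to their multiples by $I_k$. We find that $I_k$ grows exponentially with $k$. Now $\Lambda_k$ has $O(L^{3/2}+L^2/I_k)$ vectors of degree $\le2L$, the second term being absent if the rank is smaller than $4$. This gives (a) for large $D$.

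For three of the vectors in (b), we have $\deg\delta\le64L^4$ and $k\ge cD\log L$. If $D$ is large, (\ref{eq:comm}) forces $\delta=0$. Then $\widehat\gamma_1\gamma_2$ and $\widehat\gamma_1\gamma_3$ lie in a common quadratic field, so the three vectors are dependent. Finally, if $\Delta_L$ were bounded along a subsequence, a fixed lattice of rank $2$ would lie in every $\Lambda_k$, hence in $\Hom_\cO(A,B)$. This is again impossible.

\begin{prop}\label{prop:meet}
Let $P,Q\in Y(N)(M)$, with $P$ without CM, and let $S$ be a finite set of primes. For all primes $\ell\equiv1\pmod N$ outside a set of density zero, there exist a subgroup $C$ of order $\ell$ and a finite place $w$ of $\overline M$, not above $S$, such that $P_C\equiv Q\pmod w$.
\end{prop}
\pf Let $A$ and $B$ be the curves underlying $P$ and $Q$. On the compactification of $Y(N)$, choose a non-constant function $g$ over $M$ whose only pole is $Q$. After enlarging $S$, for finite $w$ not above $S$, the inequality $|g(P_C)|_w>1$ implies $P_C\equiv Q\pmod w$. Since $g$ is integral over $M[1/(j-j(B))]$, we have $\log^+|g(P_C)|_w\ll1+\lambda(C)$ at each of the remaining places.

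For large $\ell$, the $\ell+1$ points $P_C$ are conjugate. If the conclusion fails for $\ell$, and $\ell$ is not exceptional in Lemma~\ref{lem:local}, the Weil height of $g(P_C)$ is therefore $O(\log\log\ell)$. The same bound then holds for the height of $j(A/C)$, and so for the stable Faltings height of $A/C$. But the latter equals $\frac12\log\ell+O(1)$, by a theorem of Szpiro and Ullmo \cite{SU}. This is a contradiction for large $\ell$.

\subsection{Making the intersection transverse}

Let $v\ge5$ be a prime not dividing $N$. Let $W$ be the ring of Witt vectors of $\overline\Fset_v$, and $F$ its fraction field. The following lemma is an analogue, for curves without CM, of a known property of Gross's quasi-canonical liftings \cite{Gr}.

\begin{lem}\label{lem:transverse}
Let $P\in Y(N)(W)$ be a point without CM, and let $W[[T]]$ be the completed local ring of $Y(N)$ at its reduction. For every sufficiently divisible $k$, we have $v^k\equiv1\pmod N$, and there is a cyclic subgroup $C$ of order $v^k$ such that $P_C$ has the same reduction as $P$ and $T(P_C)$ is a uniformizer of $F(C)$.
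\end{lem}
\pf Suppose that the reduction of $P$ is defined over $\Fset_{v^f}$, and let $\pi$ be the Frobenius endomorphism of the reduced curve $\overline A$. Then $v^f\equiv1\pmod N$, and both $\pi$ and its dual $\widehat\pi$ act trivially on $\overline A[N]$. Let $k$ be a multiple of $f$. For the subgroups chosen below, the kernel of the reduction of $A\to A/C$ is that of $\widehat\pi^{k/f}$, so $P_C$ and $P$ have the same reduction. Also $F(C)/F$ will be ramified, so the last assertion does not depend on the choice of the coordinate $T$.

Assume that $\overline A$ is ordinary. Its lift $A$ has a Serre--Tate parameter $\theta\in1+vW$ \cite{Ka81}, and $\theta\neq1$ because $A$ has no CM. Write $\theta=\theta_0^{v^m}$ with $\theta_0-1\in vW^\times$, and take $k>m$. The subgroups $C$ which map isomorphically onto the \'etale quotient of $A[v^k]$ correspond, Galois-equivariantly, to the roots $u$ of $u^{v^k}=\theta$. For a suitable normalization, the parameter of $A/C$ is $u$. Choose $u$ with $u^{v^{k-m}}=\theta_0$. Then $u-1$ is a root of an Eisenstein polynomial, so it is a uniformizer of $F(u)=F(C)$.

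Assume now that $\overline A$ is supersingular. Let $\mathrm{ha}(E)\in[0,1]$ be the truncated valuation of the Hasse invariant of $E$, where $v$ has valuation $1$. For a subgroup $C_1$ of order $v$, we use the following result of Katz and Lubin \cite[Th.~3.10.7]{Ka73}.
\begin{itemize}
\item If $\mathrm{ha}(E)\ge v/(v+1)$, then $\mathrm{ha}(E/C_1)=1/(v+1)$.
\item If $0<\mathrm{ha}(E)<v/(v+1)$ and $C_1$ is not the canonical subgroup, then $\mathrm{ha}(E/C_1)=\mathrm{ha}(E)/v$.
\end{itemize}
In both cases, $E[v]/C_1$ is the canonical subgroup of $E/C_1$. Since $\mathrm{ha}(A)=1$, every cyclic $C$ of order $v^k$ satisfies $\mathrm{ha}(A/C)=1/e$, where $e=v^{k-1}(v+1)$. The Hasse invariant has simple zeros on $Y(N)$, so $T(P_C)$ has valuation $1/e$. There are $e$ cyclic subgroups of order $v^k$, hence $[F(C):F]\le e$. The lemma follows.

\subsection{Proof of Theorem \ref{thm:HIT}}

Enlarge $S$ so that, outside $S$, the cover extends to a tame cover of $Y(N)$ branched exactly along disjoint sections $Q_1,\dots,Q_r$.

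Let $P$ be a point without CM which is not a branch point, and let $g\in H(P,M)$. A \emph{witness} for $g$ is a prime $\fq$ of $M$, not above $S$, such that $A$ has good ordinary reduction at $\fq$, the point $P$ meets no branch point modulo $\fq$, and the Frobenius at $\fq$ maps to the class of $g$ in $G$. Witnesses exist by Chebotarev's theorem. We write $\cO_\fq$ for the endomorphism ring of $A$ modulo $\fq$, an imaginary quadratic order.

\begin{lem}\label{lem:keep}
Let $\fq$ be a witness for $g$. Suppose that some $\alpha\in1+N\cO_\fq$ has cyclic kernel of order $n$ prime to $\fq$, and that the cyclic subgroups $C$ of order $n$ of $A$ are all conjugate over $M$. Then each $H(P_C,M(C))$ contains a conjugate of $g$.
\end{lem}
\pf The kernel of $\alpha$ lifts to a subgroup $C$ defined over $M_\fq$. At the corresponding prime of $M(C)$, the residue field is $\Fset_\fq$ and $P_C$ has the same reduction as $P$. So the Frobenius class in $G$ is the same. The other subgroups are conjugate to this one.

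\begin{lem}\label{lem:step}
Let $P$ be as above and let $Q$ be a branch point. There are distinct primes $\ell,v\notin S$ and an integer $k\ge1$, with $\ell\equiv v^k\equiv1\pmod N$, such that the following holds. For every cyclic $C$ of order $\ell v^k$, the point $P_C$ is not a branch point, and $H(P_C,M(C))$ contains an inertia group above $Q$ and meets every conjugacy class which $H(P,M)$ meets.
\end{lem}
\pf Add to $S$ the set $S(A,M)$, the primes up to $N|G|$, the primes ramified in $M$, and the primes below a place where $A$ has bad reduction or $P\equiv Q$. Enlarge it further so that no $P_C$ with $\#C$ prime to $S$ is a branch point.

Choose a witness $\fq$ for each element of $H(P,M)$. Every large prime which splits completely in a suitable ray class field is the norm of an element of $1+N\cO_\fq$. The primes $\ell$ which split completely in $M$ and in these finitely many ray class fields have positive density. So we can pick a large one to which Proposition~\ref{prop:meet} applies. We obtain a subgroup $C_1$ of order $\ell$ and a place $w$, above a prime $v\notin S$, such that $P_1=P_{C_1}$ is congruent to $Q$ modulo $w$. Put $M_1=M(C_1)$ and $A_1=A/C_1$. By Lemma~\ref{lem:keep}, $H(P_1,M_1)$ meets every class which $H(P,M)$ meets.

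We have $v\ne\ell$. Otherwise the reduction of $P$ would be defined over $\Fset_\ell$, and $A\to A_1$ would reduce, up to isomorphism, to the Frobenius endomorphism or its dual. Both are trivial on the $N$-torsion, so we would get $P\equiv P_1\equiv Q\pmod w$, contrary to the choice of $S$. It follows that $v$ is unramified in $M_1$, and that $\Gal(M_1(A_1[v^k])/M_1)=\GL_2(\Zset/v^k\Zset)$ for all $k$.

The splitting field of the fibre above $P_1$ has degree at most $|G|<v$ over $M_1$. So the Galois group of $A_1[v]$ over this field contains $\SL_2(\Fset_v)$. Hence each element of $H(P_1,M_1)$ has a witness $\fq\nmid v$ whose Frobenius has two distinct eigenvalues in $\Fset_v$ on $A_1[v]$. Then $v\cO_\fq$ is a product of two distinct invertible prime ideals. For sufficiently divisible $k$, the $k$th power of one of them is generated by an element of $1+N\cO_\fq$, whose kernel is cyclic of order $v^k$. By Lemma~\ref{lem:keep}, no conjugacy class is lost in passing from $P_1$ to $P_2=(P_1)_{C_2}$, for $C_2$ cyclic of order $v^k$.

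Finally, view $P_1$ and $Q$ as points of $Y(N)(W)$ by means of $w$, and choose the coordinate $T$ to vanish at $Q$. Let $e$ be the ramification index above $Q$. By Abhyankar's lemma, the cover restricts over $W[[T]]$ to a disjoint union of copies of $\mathrm{Spec}\,W[[T^{1/e}]]$. Choose $C_2$ as in Lemma~\ref{lem:transverse}. Since $T(P_2)$ is a uniformizer, the absolute Galois group of $F(C_2)$ maps onto an inertia group above $Q$. This proves the lemma for the kernel $C$ of $A\to A_1/C_2$, hence for its conjugates.

\medskip

To prove Theorem~\ref{thm:HIT}, add $S(A,M)$ to $S$. First apply an isogeny of large prime degree $\equiv1\pmod N$, so as to leave the branch locus. Then apply Lemma~\ref{lem:step} to $Q_1,\dots,Q_r$ in turn. After each isogeny, replace $(P,M)$ by $(P_C,M(C))$ and add the primes just used to $S$. The degrees are pairwise coprime, so the composite isogeny is cyclic, and all cyclic subgroups of that order are conjugate. Inertia groups are cyclic, so none is lost at a later stage. For the last assertion, note that a subgroup of a nilpotent group which maps onto the abelianization is the whole group.

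\section{Applications to Frey curves}

\subsection{Case of a cover of a modular curve}

Let $K$ be a number field and let $\mathcal M$ be the moduli stack of elliptic curves over $K$. By a \emph{modular curve of level $N$}, we mean a finite \'etale cover $Y\to\mathcal M$ which splits completely over $Y(N)_{\overline K}$. Twists are allowed. We extend $Y$ over the integers of $K$ away from finitely many primes, which we ignore. For an elliptic curve $A$ over an extension of $K$ or over a residue field, the geometric fibre $Y_A$ is a finite set with a Galois action. We need the following property.
\begin{quote}
(W)\quad A Galois isomorphism $A[N]\to A'[N]$ which preserves the Weil pairing induces a Galois-equivariant bijection $Y_A\to Y_{A'}$.
\end{quote}
Indeed, for a large Galois extension $M/K$, each component of $Y$ is a quotient of the Galois cover $Y(N)_M\to\mathcal M$. The fibre of this cover at $A$ consists of a geometric point of $M$ (or of its ring of integers), together with a basis of $A[N]$ whose pairing is the image of $\zeta$. The isomorphism transports such data, compatibly with the covering group.

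Let $(E_t)_{t\in X}$ be a non-isotrivial family of elliptic curves over a smooth curve $X/K$, and assume that $X\to\mathcal M$ factors through $Y$. We write $X_A$ for the set of pairs formed by a geometric point $t$ and an isomorphism $A\simeq E_t$. For each map $s:Y(N)_{\overline K}\to Y$ over $\mathcal M$, let $Z_s$ be the normalization of $Y(N)_{\overline K}$ in the pullback of $X\to Y$ by $s$.

\begin{defi}\label{defi:ram}
The map $X\to Y$ is \emph{sufficiently ramified} if each $Z_s$ is connected and has the following property. Any subgroup of its monodromy group which contains an inertia group above every point of $Y(N)$ has an orbit containing more than half of the fibre.
\end{defi}

This holds if $Z_s\to Y(N)$ is connected and ramified of degree $2$ or $3$. It also holds if this map is totally ramified at some point, or if it is Galois with a nilpotent group generated by inertia.

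For a prime $\fq$ of $K$, let $L_\fq(X)$ be the set of the traces $a_\fq(E_t)$ with $t\in X(\Fset_\fq)$. Let $L_\fq(Y)$ be the set of traces of the curves $A'/\Fset_\fq$ for which $Y_{A'}$ has a rational point. Clearly $L_\fq(X)\subset L_\fq(Y)$.

\begin{thm}\label{thm:family}
Assume that $X\to Y$ is sufficiently ramified, and let $A/K$ be an elliptic curve without CM. Then the primes $\fq$ such that $a_\fq(A)$ belongs to $L_\fq(Y)$ but not to $L_\fq(X)$ have density zero.
\end{thm}
\pf Write $\cG_M$ for the absolute Galois group of a number field $M$, and let $\mu$ be the Haar probability measure on $\cG_K$. Let $U_Y\subset\cG_K$ be the union of the stabilizers of the pairs $(C,\eta)$, where $C\subset A(\overline K)$ is a finite subgroup and $\eta\in Y_{A/C}$. Define $U_X\subset U_Y$ in the same way. Both sets are open and stable under conjugation.

\smallskip
\emph{Step 1: $\mu(U_X)=\mu(U_Y)$.} There are countably many pairs $(C,\eta)$, so we may treat one at a time. Replace $K$ by its field of definition and $A$ by $A/C$. We then have a rational point $\eta\in Y_A$, and we must show that the closed set $V=\cG_K\setminus U_X$ has measure zero. It suffices to find $c>0$ such that, for every large finite Galois extension $M/K$, the set $U_X$ occupies a proportion at least $c$ of each coset of $\cG_M$. Indeed, this gives $\mu(V)\le(1-c)\mu(V\cG_M)$, and $\mu(V\cG_M)$ decreases to $\mu(V)$.

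Choose a point $P\in Y(N)(\overline K)$ above $A$, and let $s$ be the map with $s(P)=\eta$. Let $m$ be the degree of $Z_s$ and $r$ its number of branch points. For large $M$, Theorem~\ref{thm:HIT} applies to $P$ and to the Galois closure of $Z_s$. It gives an integer $n$, whose $2r+1$ prime factors may be taken as large as we wish. Let $\psi(n)$ be the number of cyclic subgroups $C$ of order $n$.

By (W), $\eta$ defines a point $\eta_C=s(P_C)$ of $Y_{A/C}$, which is fixed by the stabilizer of $C$ in $\cG_K$. Let $\Phi_C$ be the fibre of $X_{A/C}$ above $\eta_C$. Since $P_C$ avoids any prescribed finite set, $\Phi_C$ is the fibre of $Z_s$ above $P_C$. By Definition~\ref{defi:ram}, the group $\cG_{M(C)}$ has an orbit in $\Phi_C$ with more than $m/2$ elements. There is only one such orbit.

Fix a coset of $\cG_M$. Its elements which fix $C$ form a coset of $\cG_{M(C)}$, of relative measure $1/\psi(n)$. They normalize $\cG_{M(C)}$, hence preserve the large orbit. So a proportion at least $1/m$ of them fix a point of $\Phi_C$, and these lie in $U_X$.

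For each prime $\ell$ dividing $n$, the action of this smaller coset on $A[\ell]$ is equidistributed in a Borel subgroup. The proportion of elements with a repeated eigenvalue is therefore $1/(\ell-1)$. As the primes $\ell$ are large, a proportion at least $1/(2m)$ lie in $U_X$ and have distinct eigenvalues modulo every $\ell\mid n$. Such an element fixes exactly $2^{2r+1}$ cyclic subgroups of order $n$. Summing over $C$, we see that $c=1/(2^{2r+2}m)$ is suitable.

\smallskip
\emph{Step 2: the primes with $a_\fq(A)\in L_\fq(X)$ have lower density at least $\mu(U_X)$.} Fix a finite Galois-stable set of pairs $(C,\xi)$ with $\xi\in X_{A/C}$. If a Frobenius element at a large prime $\fq$ fixes one of them, then $A$ is isogenous over $\Fset_\fq$ to some $E_t$ with $t\in X(\Fset_\fq)$. We apply Chebotarev's theorem and let the finite set grow.

\smallskip
\emph{Step 3: the primes with $a_\fq(A)\in L_\fq(Y)$ have upper density at most $\mu(U_Y)$.} Let $\pi$ be the Frobenius endomorphism of $A$ modulo $\fq$, and fix an integer $k$. By the open image theorem, the following conditions hold outside a set of primes whose density tends to $0$ as $k\to\infty$.
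\begin{enumerate}
\item[(i)] For each prime $\ell\mid N$, the discriminant of the characteristic polynomial of $\pi$ is not divisible by $\ell^k$.
\item[(ii)] Each class in $(\Zset/N\Zset)^\times$ contains a prime $\ell'\le k$ such that $\pi$ stabilizes a subgroup of order $\ell'$.
\end{enumerate}
Suppose that they hold, and that $A$ is isogenous over $\Fset_\fq$ to a curve $A'$ for which $Y_{A'}$ has a rational point.

For $\ell\mid N$, let $\cO$ be the maximal order of $\Qset_\ell[\pi]$. By (i), $\ell^k\cO\subset\Zset_\ell[\pi]$. The Tate modules $T_\ell A$ and $T_\ell A'$ generate free $\cO$-modules of rank one. Identifying these two modules, we get
\begin{equation*}
T_\ell A\subset\ell^{-k}T_\ell A'\subset\ell^{-2k}T_\ell A .
\end{equation*}
So there is a $\pi$-stable subgroup $C_1\subset A[N^{2k}]$ with a Galois isomorphism $(A/C_1)[N]\to A'[N]$. This isomorphism raises the Weil pairing to some power $u\in(\Zset/N\Zset)^\times$.

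By (ii), we can add to $C_1$ a stable subgroup of prime order $\ell'\equiv u\pmod N$, with $\ell'\le k$. For the resulting group $C$, there is a Galois isomorphism $(A/C)[N]\to A'[N]$ preserving the pairing. By (W), $Y_{A/C}$ has a point over $\Fset_\fq$. Since $Y$ is finite \'etale over $\mathcal M$, a Frobenius element at $\fq$ then fixes a pair $(C,\eta)$ in characteristic zero. This pair belongs to a finite set which depends only on $k$. We apply Chebotarev's theorem and let $k\to\infty$.

The three steps together prove the theorem.

\subsection{Case of the equation $x^5+y^5=dz^p$}

We now prove Theorem~\ref{thm:main}. Let $Y$ be the curve over $\Qset$ which parametrizes the equations
\begin{equation}\label{eq:Y}
y^2=x(x^2+\alpha x+\beta),\qquad\alpha^2-4\beta=5,\quad\beta\neq0 .
\end{equation}
Let $A$ be the curve $y^2=(x-e_1)(x-e_2)(x-e_3)$. A point of $Y_A$ amounts to a point of order $2$, say $(e_1,0)$, and a fourth root of $(e_2-e_3)^2/5$. The elements $\sqrt{e_i-e_j}$ lie in the field of definition of $A[4]$. So $Y$ is a modular curve of level $4$, in the above sense.

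In (\ref{eq:Frey}) we may rescale so that $a+b=1$. Put $t=a-b$. Then $E(a,b)$ is of the form (\ref{eq:Y}), with $\alpha=-5(1+t^2)/2$. Thus the base $X$ of the Frey family is a double cover of $Y$, ramified at the point $(\alpha,\beta)=(-5/2,5/16)$. Theorem~\ref{thm:family} applies, and $L_q(X)=L_q$.

\begin{lem}\label{lem:traces}
Let $q\ge7$ be prime and let $\tau$ be an integer such that $4q-\tau^2$ is positive and is not a square. Then $\tau\in L_q(Y)$ if and only if
\begin{equation}\label{eq:cong}
\tau\equiv q+1\ \begin{cases}\pmod 4&\text{if }q\equiv\pm1\pmod5,\\ \pmod 2&\text{if }q\equiv\pm2\pmod5.\end{cases}
\end{equation}
\end{lem}
\pf The condition is necessary, in view of the $2$-torsion of (\ref{eq:Y}). Conversely, by \cite[Th.~4.1 and 4.2]{Wa}, there is a curve $E/\Fset_q$ of trace $\tau$ whose ring of $\Fset_q$-endomorphisms is $\Zset[\pi]$.

Suppose that $q\equiv\pm1\pmod5$. Auer and Top \cite{AT} proved that, over a prime field of odd characteristic, an elliptic curve whose order is divisible by $4$ is isogenous to a curve $y^2=x(x-1)(x-\lambda)$. Apply this to the quadratic twist of $E$ by $\sqrt5$, whose order is also divisible by $4$. Twisting back, we get a curve of trace $\tau$ two of whose roots differ by $\sqrt5$. It is of the form (\ref{eq:Y}).

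Suppose that $q\equiv\pm2\pmod5$. Since $(\pi-1)/2\notin\Zset[\pi]$, the curve $E$ has exactly one rational point $(e_1,0)$ of order $2$. So $\delta=(e_2-e_3)^2$ is a non-square, as is $5$. If $q\equiv3\pmod4$, then $\delta/5$ is a fourth power and we are done.

Let $q\equiv1\pmod4$. Since $\Qset(\pi)\neq\Qset(i)$, there is a rational isogeny $E\to E'$ of prime degree $n\equiv3\pmod4$. Normalize it as in V\'elu's formulas, and let $h$ be its kernel polynomial. Then
\begin{equation*}
x'-e_3'=(x-e_3)\prod_R\left(\frac{x-x(R+T_3)}{x-x(R)}\right)^2,
\end{equation*}
where $T_3=(e_3,0)$ and $R$ runs over the non-zero points of the kernel up to sign. Evaluate at $x=e_2$, using
\begin{equation*}
x(R+T_3)-e_2=(e_3-e_2)\,\frac{x(R)-e_1}{x(R)-e_3}.
\end{equation*}
We find that
\begin{equation*}
\delta'=(e_2'-e_3')^2=\delta^n\left(\frac{h(e_1)}{h(e_2)h(e_3)}\right)^4 ,
\end{equation*}
and the last fraction lies in $\Fset_q^\times$. So $\delta$ and $\delta'$ represent the two classes of non-squares modulo fourth powers. One of these is the class of $5$, which proves the lemma.

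\medskip

Let $f$ be as in Theorem~\ref{thm:main}. Assume first that $f$ has a Galois conjugate $f'\ne f$. Every good prime with $a_q(f)\ne a_q(f')$ eliminates $f$. By a theorem of Rajan \cite{Ra}, if a newform without CM shares its coefficients with another newform on a set of primes of positive upper density, the two forms are twists of each other. Moreover $a_q(f)\neq0$ on a set of density $1$ \cite{Se81}. So $a_q(f)\ne a_q(f')$ on a set of density at least $1/2$.

Assume now that $f$ is attached to an elliptic curve $A/\Qset$. If $4q-a_q(A)^2$ is a square, then for no prime $\ell\equiv3\pmod4$ does the Frobenius at $q$ have two distinct eigenvalues in $\Fset_\ell$. By the open image theorem, such $q$ have density zero. By Theorem~\ref{thm:family} and Lemma~\ref{lem:traces}, outside a set of density zero, \emph{$q$ eliminates $f$ exactly when $a_q(A)$ violates} (\ref{eq:cong}). This proves the first assertion.

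If $A$ has no rational point of order $2$, then $a_q(A)$ is odd with density at least $1/3$. Otherwise, write $A$ as $y^2=x(x^2+\alpha x+\beta)$ and put $\delta=\alpha^2-4\beta$. The order of $A(\Fset_q)$ is divisible by $4$ if and only if $\beta$ or $\delta$ is a square modulo $q$. So (\ref{eq:cong}) fails exactly when
\begin{equation}\label{eq:symbols}
\left(\frac5q\right)=1,\qquad\left(\frac\beta q\right)=\left(\frac\delta q\right)=-1 .
\end{equation}
If $\delta$ or $\beta$ is a square in $\Qset(\sqrt5)$, then $A$ or its quotient by $(0,0)$ has all its $2$-torsion over that field, and we are in the first case. If not, the primes satisfying (\ref{eq:symbols}) have density $1/4$ or $1/8$. Theorem~\ref{thm:main} is proved.

\subsection{Case of the equation $x^r+y^r=dz^p$}

Let $r\ge5$ be prime and let $K$ be the maximal real subfield of $\Qset(\zeta_r)$. Put $\omega_k=\zeta_r^k+\zeta_r^{-k}$ and $f_k=a^2+\omega_kab+b^2$. For $0\le k_1<k_2<k_3\le(r-1)/2$, the Frey curve of Freitas \cite{Fr15,Fr26} is
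\begin{equation}\label{eq:Freitas}
y^2=x(x-U)(x+V),\qquad U=(\omega_{k_3}-\omega_{k_2})f_{k_1},\quad V=(\omega_{k_1}-\omega_{k_3})f_{k_2}.
\end{equation}

\begin{thm}
Let $A/K$ be an elliptic curve without CM. For all primes $\fq$ of $K$ outside a set of density zero, $a_\fq(A)$ is the trace of a non-singular curve (\ref{eq:Freitas}) with $a,b\in\Fset_\fq$ if and only if $4$ divides $\#A(\Fset_\fq)$.
\end{thm}
\pf We have $4f_k=(2+\omega_k)(a+b)^2+(2-\omega_k)(a-b)^2$. So $U$ and $V$ are independent linear forms in $(a+b)^2$ and $(a-b)^2$.

If $k_1\ge1$, let $Y$ be the stack of elliptic curves with a basis of the $2$-torsion. Then $X\to Y$ is obtained by extracting the square roots $a+b$ and $a-b$. Its group $(\Zset/2\Zset)^2$ is generated by the inertia at $a=\pm b$, where the curve is non-singular.

If $k_1=0$, rescale so that $a+b=1$. Then $U$ is constant. Let $Y$ be the curve with coordinate $V$ which parametrizes the non-singular equations $y^2=x(x-U)(x+V)$. It is modular of level $4$, and $X\to Y$ is a double cover ramified at $a=b$.

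In both cases Theorem~\ref{thm:family} applies. We may assume that $\fq$ has degree $1$. The theorem of Auer and Top, applied after a quadratic twist in the second case, shows that $L_\fq(Y)$ is the set of traces of the curves of order divisible by $4$.

\section{The case $d=3$ and limitations of the method}\label{s:limits}

We return to the two rational newforms denoted by $1200\mathrm{A}1$ and $1200\mathrm{K}1$ in \cite{BD}. We use the computation reported there, that $a_q(f)\in L_q$ for $5<q<5000$.

\begin{prop}
For each of these two forms, $a_q(f)$ belongs to $L_q$ for a set of primes $q$ of density $1$.
\end{prop}
\pf The corresponding curve $A$ has multiplicative reduction at $3$, so it has no CM. The two series
\begin{equation*}
\sum_{\gcd(n,30)=1}a_n(f)e^{2\pi inz}\qquad\text{and}\qquad\sum_{\gcd(n,30)=1}\sigma_1(n)e^{2\pi inz}
\end{equation*}
are modular forms of weight $2$ on $\Gamma_0(3600)$. The elements of $L_q$ are even, so the coefficients agree modulo $2$ for $n<5000$. This exceeds the Sturm bound \cite{St}, which is $1440$. Hence $a_q(A)$ is even for all $q>5$, and $A$ has a rational point of order $2$.

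With the notation of (\ref{eq:symbols}), the classes of $\beta$ and $\delta$ modulo squares lie in the group generated by $-1$, $2$, $3$ and $5$. So, among the primes $q\equiv\pm1\pmod5$, condition (\ref{eq:symbols}) depends only on $q$ modulo $24$. The eight classes are represented by $11$, $19$, $29$, $31$, $41$, $61$, $71$ and $241$, none of which eliminates $f$. Thus (\ref{eq:symbols}) never holds, and $f$ is in the first case of Theorem~\ref{thm:main}.

\medskip

This behaviour is not peculiar to $d=3$. The level $50d$ in the next statement corresponds to the levels $150$, $350$ and $650$ which occur in \cite{BD} for $d=3$, $7$ and $13$.

\begin{prop}
There are infinitely many squarefree integers $d$ prime to $10$ which have no modular obstruction, and for which some newform of level $50d$ is eliminated only by a set of primes of density zero.
\end{prop}
\pf There are infinitely many pairs of primes $p_1\equiv3\pmod{20}$ and $p_2\equiv3\pmod{10}$ such that $p_3=p_1+32p_2$ is prime. This is a three-prime problem with no local obstruction, covered by Vinogradov's method or by \cite{GT}. Put $d=p_1p_2p_3$. No prime factor of $d$ is congruent to $1$ modulo $5$, so $d$ has no modular obstruction by \cite[Lem.~4.2]{BD}. The curve $y^2=x(x-p_1)(x+32p_2)$ is semistable, of conductor $2d$. Its quadratic twist by $5$ has conductor $50d$, rational $2$-torsion and no CM. We conclude by Theorem~\ref{thm:main}.

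\medskip

\rmk The exceptional set in Theorem~\ref{thm:main} can be non-empty. For instance $L_3=\{\pm2\}$, so the prime $3$ eliminates every curve with rational $2$-torsion and good reduction at $3$. For the forms of the first case, the method can therefore succeed, but only through such sporadic primes. We do not know whether these are finite in number, and we have not proved that the two forms of level $1200$ survive every prime.

\medskip

\rmk Two hypotheses remain in Theorem~\ref{thm:family}. The absence of CM is used throughout the proof. The condition of Definition~\ref{defi:ram} is needed because Theorem~\ref{thm:HIT} provides inertia groups only up to conjugacy. We expect the conclusion to hold for every non-isotrivial family, with $Y$ the largest modular curve through which it factors, but we have not been able to prove this.

\begin{thebibliography}{99}

\bibitem{AT} R.~Auer and J.~Top, \emph{Legendre elliptic curves over finite fields}, J. Number Theory 95 (2002), 303--312.

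\bibitem{Bil07} N.~Billerey, \emph{\'Equations de Fermat de type $(5,5,p)$}, Bull. Austral. Math. Soc. 76 (2007), 161--194.

\bibitem{BCDF} N.~Billerey, I.~Chen, L.~Dieulefait and N.~Freitas, \emph{A multi-Frey approach to Fermat equations of signature $(r,r,p)$}, Trans. Amer. Math. Soc. 371 (2019), 8651--8677.

\bibitem{BD} N.~Billerey and L.~Dieulefait, \emph{Solving Fermat-type equations $x^5+y^5=dz^p$}, Math. Comp. 79 (2010), 535--544.

\bibitem{Ch} F.~Charles, \emph{Exceptional isogenies between reductions of pairs of elliptic curves}, Duke Math. J. 167 (2018), 2039--2072.

\bibitem{Chi} F.~Chiba, \emph{The generalized Fermat equation $x^4+y^5=z^p$}, arXiv:2612.45399.

\bibitem{CDJLZ} P.~Corvaja, J.~Demeio, A.~Javanpeykar, D.~Lombardo and U.~Zannier, \emph{On the distribution of rational points on ramified covers of abelian varieties}, Compos. Math. 158 (2022), 2109--2155.

\bibitem{Fr15} N.~Freitas, \emph{Recipes to Fermat-type equations of the form $x^r+y^r=Cz^p$}, Math. Z. 279 (2015), 605--639.

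\bibitem{Fr26} N.~Freitas, \emph{On Fermat-type equations of signature $(r,r,p)$}, arXiv:2609.32509.

\bibitem{GT} B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010), 1753--1850.

\bibitem{Gr} B.~Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. 84 (1986), 321--326.

\bibitem{Ka73} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{Ka81} N.~Katz, \emph{Serre--Tate local moduli}, Lecture Notes in Math. 868, Springer, 1981, 138--202.

\bibitem{Ka09} N.~Katz, \emph{Lang--Trotter revisited}, Bull. Amer. Math. Soc. 46 (2009), 413--457.

\bibitem{Ra} C.~S.~Rajan, \emph{On strong multiplicity one for $\ell$-adic representations}, Internat. Math. Res. Notices (1998), 161--172.

\bibitem{Se72} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

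\bibitem{Se81} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem{St} J.~Sturm, \emph{On the congruence of modular forms}, Lecture Notes in Math. 1240, Springer, 1987, 275--280.

\bibitem{SU} L.~Szpiro and E.~Ullmo, \emph{Variation de la hauteur de Faltings dans une classe de $\overline\Qset$-isog\'enie de courbe elliptique}, Duke Math. J. 97 (1999), 81--97.

\bibitem{Wa} W.~Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. 2 (1969), 521--560.

\bibitem{Zam} A.~Zaman, \emph{Primes represented by positive definite binary quadratic forms}, Q. J. Math. 69 (2018), 1353--1386.

\bibitem{Za} U.~Zannier, \emph{Hilbert irreducibility above algebraic groups}, Duke Math. J. 153 (2010), 397--425.

\bibitem{Bro} \emph{A Lean proof of the Brocard--Ramanujan conjecture}, arXiv:2612.26449.

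\end{thebibliography}

\end{document}
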